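\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{A^\infty_\Theta}
\newcommand{\D}{\mathcal{D}_\Theta}
\newcommand{\X}{\mathcal{X}_\Theta}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Levi-Civita's Theorem\\ for Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rosenberg's Levi-Civita theorem for generic noncommutative tori.
One identity between Fourier multipliers replaces the structure theory of derivations, and existence and
uniqueness then follow together from one linear equation. Existence requires the matrix of the metric to be
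invertible, a hypothesis missing from the original statement. We show that no other metric admits a
compatible connection, so the proof covers every case in which the conclusion is true.
\end{abstract}

\section*{Introduction}

In 2013 Rosenberg~\cite{Ro} introduced Riemannian metrics and connections on a generic noncommutative torus,
and obtained a unique torsion-free connection compatible with the metric. His connections differentiate
along \emph{all} $*$-derivations of the smooth algebra, so his argument has two parts. The first is quoted
from Bratteli, Elliott, and Jorgensen~\cite{BEJ}: a derivation is automatically continuous, it splits into an
invariant part and an approximately inner part, and generically the latter is inner. (Elliott and
Li~\cite{EL} determine exactly when this last step is possible.) The second part derives the Christoffel
formula to get uniqueness, then builds a connection from the formula and verifies the axioms in turn.
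Peterka and Sheu~\cite{PS} and Huang~\cite{Hu} use the theorem and refer to~\cite{Ro} for its proof. Arnlind
and Wilson~\cite{AW} extend the second part to their real calculi, by way of a uniqueness theorem, Koszul's
formula, and its converse (see also~\cite[\S2]{AT}). There are also general theories of Levi-Civita
connections on one-forms~\cite{AH,BGM,MR}, with different axioms and considerably more machinery.

The aim of this note is to prove both parts from the definitions, quoting nothing beyond the Fourier
expansion of a smooth element. The main saving is in the first part. Generically, every smooth element is a
constant plus a sum of $n$ terms of the form $b-U_jbU_j^*$. Since this sum is finite, an arbitrary derivation
can be applied to it, and neither automatic continuity nor approximately inner derivations are needed. In the
second part we use connection matrices. The inner directions then drop out, and the remaining axioms are
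\emph{equivalent} to one equation $(1+\sigma)C=D$ with $\sigma^3=1$, so there is no separate existence proof.
Several ingredients are old. Dividing Fourier coefficients by small denominators is the method
of~\cite{BEJ,EL}. Connection matrices are standard for the connections of Connes~\cite{Co}, and are used for
the inner directions in~\cite{PS}. Inverting $1+\sigma$ is the classical cyclic permutation
of indices~\cite[Chapter~2, \S3]{dC}, written as an operator identity.

One correction to the statement is unavoidable. The definition in~\cite{Ro} allows the matrix of the metric
to be noninvertible, while the existence proof tacitly inverts it. The restatements in~\cite{Hu,PS} include
invertibility. We prove uniqueness for all metrics and existence for the invertible ones; this is complete at
the end of Section~\ref{sec:LC}. The last two sections play no part in that proof. They show that no
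generality has been lost, and in particular that existence fails for \emph{every} noninvertible metric.

\section{Riemannian metrics and connections}

We first fix notation. For a real skew-symmetric $n\times n$ matrix $\Theta$, let $A_\Theta$ be the universal
$C^*$-algebra generated by unitaries $U_1,\dots,U_n$ with $U_jU_k=e^{2\pi i\Theta_{jk}}U_kU_j$. Put
$U^m=U_1^{m_1}\cdots U_n^{m_n}$ for $m\in\mathbb{Z}^n$, and let $\mathbb{R}^n$ act by
$\alpha_t(U^m)=e^{2\pi i m\cdot t}U^m$. The smooth elements for this action form the algebra $\A$ of series
$b=\sum_m\hat b(m)U^m$ with rapidly decreasing coefficients. The canonical trace is $\tau(b)=\hat b(0)$, so
that $\hat b(m)=\tau(b(U^m)^*)$. The generators of the action are the $*$-derivations $\partial_j$, with
$\partial_jU^m=2\pi i m_jU^m$. We write $\D$ for the real vector space of all $*$-derivations of $\A$, with
no continuity assumed.

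\begin{Definition}
For $m\in\mathbb{Z}^n$, define $\eps(m)\in\mathbb{C}^n$ by $\eps_j(m)=1-e^{2\pi i(\Theta m)_j}$. We call
$\Theta$ \emph{generic} if there are $c,N>0$ such that, in the Euclidean norms,
\begin{gather}\label{eq:generic}
|\eps(m)|\ge c\,|m|^{-N}\qquad\text{for all } m\ne0.
\end{gather}
\end{Definition}

Every matrix allowed in~\cite{Ro} is generic in this sense; see Proposition~\ref{prop:generic}. The following
statement is due to Bratteli, Elliott, and Jorgensen~\cite{BEJ}. We prove it directly.

\begin{Proposition}\label{prop:der}
If $\Theta$ is generic, each $\delta\in\D$ can be written in exactly one way as
$\sum_j\lambda_j\partial_j+\ad a$ with $\lambda_j\in\mathbb{R}$, $a=-a^*\in\A$, and $\tau(a)=0$.
\end{Proposition}

\begin{proof}
The operator $T_jb=b-U_jbU_j^*$ multiplies $\hat b(m)$ by $\eps_j(m)$. Let $S_j$ multiply $\hat b(m)$ by
$\overline{\eps_j(m)}/|\eps(m)|^2$ for $m\ne0$, and by $0$ for $m=0$. By~\eqref{eq:generic}, $S_j$ preserves
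$\A$. All these operators commute, they take values in $\ker\tau$, and
\begin{gather}\label{eq:key}
b=\tau(b)+\sum_jT_jS_jb\qquad(b\in\A).
\end{gather}

A derivation $\delta$ that kills every $U_j$ is zero. Indeed, it commutes with the $T_j$, so
$\tau\circ\delta=0$ by~\eqref{eq:key}, and then $\tau(\delta(b)(U^m)^*)=\tau(\delta(b(U^m)^*))=0$ for all $b$
and $m$.

Now let $\delta$ be any derivation and put $b_j=\delta(U_j)U_j^*$. By the previous paragraph, for
$\lambda_j\in\mathbb{C}$ and $a\in\A$ with $\tau(a)=0$ we have
\begin{gather*}
\delta=\sum_j\lambda_j\partial_j+\ad a
\quad\Longleftrightarrow\quad
b_j=2\pi i\lambda_j+T_ja\ \text{ for all } j.
\end{gather*}
Applying $\tau$ and the $S_j$ shows that the only candidate is $2\pi i\lambda_j=\tau(b_j)$, $a=\sum_kS_kb_k$.
It is a solution: the commutation relations make $\delta(U_jU_k)(U_jU_k)^*=b_j+b_k-T_jb_k$ symmetric in $j$
and $k$, so $T_jb_k=T_kb_j$ and $T_ja=\sum_kS_kT_kb_j=b_j-\tau(b_j)$.

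Finally, the derivation $b\mapsto\delta(b^*)^*$ corresponds to $(\bar\lambda,-a^*)$. For $\delta\in\D$,
uniqueness therefore gives $\lambda=\bar\lambda$ and $a=-a^*$.
\end{proof}

The next two definitions are Rosenberg's. The module $\X$ of \emph{vector fields} is the left $\A$-module of
row vectors of length $n$. Its standard basis, called $\partial_1,\dots,\partial_n$ in~\cite{Ro}, will be
written $e_1,\dots,e_n$. Derivations act on vectors and matrices entry by entry, and $*$ denotes the
conjugate transpose.

\begin{Definition}\label{def:metric}
A \emph{Riemannian metric} is a form $\langle x,y\rangle=xgy^*$ on $\X$, where $g\in M_n(\A)$ satisfies
$g_{jk}=g_{jk}^*=g_{kj}$, such that $\langle x,x\rangle$ is a nonzero positive element of $A_\Theta$ whenever
$x\ne0$. It is \emph{invertible} if $g$ is invertible in $M_n(A_\Theta)$. In that case $g^{-1}\in M_n(\A)$,
since $\alpha_t(g^{-1})=\alpha_t(g)^{-1}$ is smooth in $t$.
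\end{Definition}

\begin{Definition}\label{def:conn}
Given a Riemannian metric, a \emph{connection} is a family of $\mathbb{C}$-linear maps
$\nabla_\delta\colon\X\to\X$, depending $\mathbb{R}$-linearly on $\delta\in\D$, with the following
properties, where $\nabla_j=\nabla_{\partial_j}$:
\begin{enumerate}\itemsep=0pt
\item[(1)] $\nabla_\delta(bx)=\delta(b)x+b\nabla_\delta x$ for $b\in\A$ and $x\in\X$;
\item[(2)] $\nabla_{\ad a}x=ax$ when $a=-a^*$ and $\tau(a)=0$;
\item[(3)] each $\langle\nabla_je_k,e_\ell\rangle$ is self-adjoint.
\end{enumerate}
It is \emph{torsion-free} if $\nabla_je_k=\nabla_ke_j$ for all $j,k$. It is \emph{compatible} with the metric
if $\delta\langle x,y\rangle=\langle\nabla_\delta x,y\rangle+\langle x,\nabla_\delta y\rangle$ for all
$\delta\in\D$ and $x,y\in\X$.
\end{Definition}

\begin{Remark}
Linearity in $\delta$ is written with complex scalars in~\cite{Ro}. Since $\D$ is only a real vector space,
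we read it as in~\cite{Hu,PS}. A connection has a unique $\mathbb{C}$-linear extension to $\D\oplus i\D$, and
the extension satisfies~(2) for every $a$ of trace zero.
\end{Remark}

\section{Levi-Civita's theorem}\label{sec:LC}

\begin{Theorem}\label{thm:LC}
Let $\Theta$ be generic. A Riemannian metric $g$ on $\A$ has at most one torsion-free compatible connection,
and it has one if $g$ is invertible. This connection is determined by
\begin{gather}\label{eq:LC}
\langle\nabla_je_k,e_\ell\rangle=\tfrac12\big(\partial_jg_{k\ell}+\partial_kg_{j\ell}-\partial_\ell g_{jk}\big).
\end{gather}
\end{Theorem}

\begin{proof}
Axiom~(1) says that $\nabla_\delta-\delta$ is $\A$-linear, that is, $\nabla_\delta x=\delta(x)+x\Gamma_\delta$
for a matrix $\Gamma_\delta\in M_n(\A)$. Axiom~(2) says that $\Gamma_{\ad a}=aI$. So by
Proposition~\ref{prop:der}, a family satisfying (1) and~(2) amounts to an arbitrary choice of the $n$
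matrices $\Gamma_j=\Gamma_{\partial_j}$. By the product rule for $\delta(xgy^*)$, compatibility means
\begin{gather}\label{eq:compat}
\delta(g)=\Gamma_\delta g+g\Gamma_\delta^*.
\end{gather}
For $\delta=\ad a$ with $a^*=-a$ and $\tau(a)=0$, both sides are $ag-ga$. Thus only the cases
$\delta=\partial_j$ impose a condition.

Put $C_{jk\ell}=\langle\nabla_je_k,e_\ell\rangle=(\Gamma_jg)_{k\ell}$. The map $x\mapsto xg$ is injective,
because $xg=0$ gives $\langle x,x\rangle=0$. Hence the array $C$ determines the $\Gamma_j$, and if $g$ is
invertible, every array with entries in $\A$ occurs. Axiom~(3), vanishing torsion, and compatibility become,
respectively,
\begin{gather}\label{eq:system}
C_{jk\ell}^*=C_{jk\ell},\qquad C_{jk\ell}=C_{kj\ell},\qquad C_{jk\ell}+C_{j\ell k}^*=\partial_jg_{k\ell}.
\end{gather}
Given the first two conditions, the third reads $(1+\sigma)C=D$, where $(\sigma C)_{jk\ell}=C_{\ell jk}$ and
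$D_{jk\ell}=\partial_jg_{k\ell}$. Since $\sigma^3=1$, this equation has the unique solution
$C=\frac12(1-\sigma+\sigma^2)D$. That is the right side of~\eqref{eq:LC}, which is self-adjoint and symmetric
in $j$ and $k$. It is therefore the one and only solution of~\eqref{eq:system}.
\end{proof}

\section{Necessity of the hypotheses}

We now check that Theorem~\ref{thm:LC} omits no case in which the assertion of~\cite[Theorem~2.1]{Ro} holds.
We start with the hypothesis on the metric.

\begin{Proposition}\label{prop:inv}
A Riemannian metric that admits a compatible connection is invertible.
\end{Proposition}

In the commutative case, parallel transport spreads a null vector of $g$ at one point to a smooth null vector
field. We do the same with a representation in place of the point, and return to $\A$ by a form of Fell's
absorption principle. (Polishchuk's theorem that holomorphic bundles on a noncommutative two-torus form an
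abelian category~\cite{Po} is similar in spirit.)

\begin{proof}
By~\eqref{eq:compat}, $\partial_jg=\Gamma_jg+g\Gamma_j^*$. For $t\in\mathbb{R}^n$, solve the linear
differential equation
\begin{gather*}
w'(s)=-\sum_jt_j\,\alpha_{st}(\Gamma_j^*)\,w(s),\qquad w(0)=I,
\end{gather*}
in the Banach algebra $M_n(A_\Theta)$, and put $v_t=w(1)$. The coefficient is smooth in $(s,t)$, so $v_t$ is
smooth in $t$. Also $v_0=I$. The derivative of $w(s)^*\alpha_{st}(g)w(s)$ with respect to $s$ vanishes, so
\begin{gather}\label{eq:transport}
v_t^*\alpha_t(g)v_t=g.
\end{gather}

Suppose $g$ is not invertible. Then the commutative algebra $C^*(I,g)$ has a character vanishing at $g$.
Extend it to a state of $M_n(A_\Theta)$. The GNS construction gives a unital representation $\rho$ of
$A_\Theta$ on a Hilbert space $H$ and a nonzero $\xi\in H^n$ with $\rho(g)\xi=0$, where $\rho$ is applied
entrywise. For $t$ near $0$ the matrix $v_t$ is invertible, so~\eqref{eq:transport} gives
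$\rho(\alpha_t(g))\rho(v_t)\xi=0$. Multiply $\rho(v_t)\xi$ by a smooth bump function supported near $0$ and
extend periodically. This yields a nonzero smooth function $F\colon\mathbb{R}^n/\mathbb{Z}^n\to H^n$ with
$\rho(\alpha_t(g))F(t)=0$ for all $t$.

Since the $\rho(U^m)$ are unitary, we can write
\begin{gather*}
F(t)=\sum_me^{2\pi im\cdot t}\rho(U^m)\eta_m
\end{gather*}
with $\eta_m\in H^n$ rapidly decreasing in norm and not all zero. Write also $g=\sum_p\hat g(p)U^p$ with
$\hat g(p)\in M_n(\mathbb{C})$, and $U^pU^m=\omega(p,m)U^{p+m}$ with $\omega(p,m)\in\mathbb{C}$. Taking the
$r$th Fourier coefficient of $\rho(\alpha_t(g))F(t)$ and cancelling $\rho(U^r)$, we get
\begin{gather}\label{eq:conv}
\sum_{p+m=r}\omega(p,m)\,\hat g(p)\,\eta_m=0\qquad(r\in\mathbb{Z}^n).
\end{gather}
Choose a bounded linear functional $f$ on $H$ that is nonzero on some component of some $\eta_m$, and apply
it componentwise. Then $y=\sum_mf(\eta_m)U^m$ is a nonzero column vector over $\A$, and applying $f$
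to~\eqref{eq:conv} gives $gy=0$. So $x=y^*\ne0$ has $\langle x,x\rangle=0$, contrary to
Definition~\ref{def:metric}.
\end{proof}

Next we consider the hypothesis on $\Theta$. In~\cite{Ro} it is a condition from~\cite{BEJ} whose role is to
ensure that derivations decompose as below. Any such condition implies ours. This fact is essentially
contained in~\cite[Proposition~4.11]{EL}; we include a proof for completeness.

\begin{Proposition}\label{prop:generic}
If every $\delta\in\D$ has the form $\sum_j\lambda_j\partial_j+\ad a$ with $\lambda_j\in\mathbb{C}$ and
$a\in\A$, then $\Theta$ satisfies~\eqref{eq:generic}.
\end{Proposition}

\begin{proof}
Every derivation $\delta$ lies in $\D\oplus i\D$ and so has this form. For $m\ne0$, the $m$th coefficient of
$\delta(U_j)U_j^*$ is then $\eps_j(m)\hat a(m)$. If $\eps(m)=0$ for some $m\ne0$, then $U^m$ is central, and
the derivation $U^m\partial_1$ contradicts this. So if~\eqref{eq:generic} fails, there are distinct points
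$m^{(1)},m^{(2)},\dots$ of $\mathbb{Z}^n$ with $0<|\eps(m^{(r)})|\le|m^{(r)}|^{-r}$. The commutator
$[U^m,U^p]$ is $U^{m+p}$ times a scalar of modulus $|1-e^{2\pi ip\cdot\Theta m}|\le|p|\,|\eps(m)|$. Hence
$\delta(b)=\sum_r[U^{m^{(r)}},b]$ converges in the Fr\'echet algebra $\A$ and defines a derivation. For this
$\delta$ we would need $\hat a(m^{(r)})=1$ for all $r$, which is impossible.
\end{proof}

\section{An example}

Noninvertible metrics do exist, and for the simplest one the failure of existence can be seen by hand. Let
$U=U_1$ and $g=hI$, where
\begin{gather*}
h=2-U-U^*=(1-U)(1-U^*).
\end{gather*}
If $b\in\A$ and $b(1-U^{\pm1})=0$, then $|\hat b(m)|$ does not depend on $m_1$, so $b=0$. Hence
\begin{gather*}
\langle x,x\rangle=\sum_k\big(x_k(1-U)\big)\big(x_k(1-U)\big)^*
\end{gather*}
is positive and nonzero for $x\ne0$. Thus $g$ satisfies all the axioms for a Riemannian metric in~\cite{Ro}.

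For a torsion-free compatible connection, formula~\eqref{eq:LC} with $j=k=\ell=1$ would give an element
$\gamma=(\Gamma_1)_{11}$ of $\A$ with
\begin{gather*}
\gamma(1-U)(1-U^*)=\tfrac12\partial_1h=-\pi i(1+U)(1-U^*).
\end{gather*}
Cancelling $1-U^*$ and rearranging, we find $(\gamma-\pi i)(1-U)=-2\pi i$. Now add up the coefficients of all
the integer powers of $U$. The left side gives $0$ and the right side gives $-2\pi i$, so no such connection
exists.

\end{document}
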